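\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thm}{Theorem}
\newtheorem{pr}{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Tridiagonalization and Heun operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All orthogonal polynomials on which some differential operator of positive order acts tridiagonally are determined. Neither the order nor the polynomials are prescribed. The solutions are the semiclassical polynomials of class at most one, the Krall polynomials with their Christoffel and Geronimus transforms, and five explicit families that carry operators of order four or six. For the classical polynomials, the tridiagonal operators of every order are found. The Jacobi case in order two is the Gr\"unbaum--Vinet--Zhedanov characterization of the Heun operator.
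\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find all orthogonal polynomials $P_n(x)$ for which there is a differential operator $M$ of positive order such that
\begin{equation}\label{tri}
MP_n\in\operatorname{span}\{P_{n+1},P_n,P_{n-1}\},\qquad n=0,1,2,\dots
\end{equation}
The starting point is a result of Gr\"unbaum, Vinet and Zhedanov \cite{GVZ}, which builds on \cite{IK,GIVZ}. It says that the second-order operators satisfying \eqref{tri} on the Jacobi polynomials are the Heun operators, and that they are bilinear in the hypergeometric operator and in multiplication by $x$. This led to the algebraic Heun operators of time and band limiting \cite{GVZ2} and to analogues for other hypergeometric families \cite{VZ,BCTVZ}. In these characterizations the polynomials are given and the order of the operator is fixed.

The polynomials are the unknowns in another line of work. Al-Salam and Chihara \cite{AC} solved \eqref{tri} for $M=\pi(x)\partial$, and Bochner \cite{Bo} solved it for diagonal operators of order two. Diagonal operators of arbitrary order are the subject of Krall's problem \cite{Kr}, which was recently settled by Castillo and Shapiro \cite{CS}. Ismail and Koelink \cite{IK} observed that a symmetric second-order operator raising degrees by one is tridiagonal on the associated orthogonal polynomials.

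Here \eqref{tri} is solved with none of these restrictions on $M$ or on the orthogonal polynomials. To our knowledge this classification is new. It consists of two large classes and five exceptional families. The exceptional operators have order four or six, and no exception occurs in higher order.

The paper is organized as follows. Section 2 states the classification and reduces it to symmetric operators. In Section 3 the leading coefficient of such an operator is related to the singular points of the Stieltjes series. The Heun operators of all orders for the classical polynomials are obtained in Section 4. Section 5 deals with the Krall functionals and their transforms. The exceptional operators are computed in Section 6, where the proof is completed. A short conclusion follows.

\section{Tridiagonal operators}

Let $u$ be a linear functional on $\C[x]$, with moments $u_n=\pa{u}{x^n}$. As usual \cite{Ma}, $\pa{qu}{p}=\pa{u}{qp}$ and $\pa{u'}{p}=-\pa{u}{p'}$. The functional is \emph{regular} if there are monic polynomials $P_n$ of degree $n$ such that $\pa{u}{P_nP_k}$ vanishes exactly when $n\ne k$. Positivity is not assumed. We write $\delta_c$ for evaluation at $c$, and $\Delta_c$ for the span of $\delta_c$ and its derivatives.

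Let $X$ be multiplication by $x$. The transpose of $T=\sum a_i\partial^i$ is $T^t=\sum(-\partial)^ia_i$. If the $a_i$ are rational, we say that $T$ has \emph{height} $\le e$ when $\deg a_i\le i+e$ for all $i$. A differential operator preserves $\C[x]$ if and only if its coefficients are polynomials, and height $\le e$ then means that it raises degrees by at most $e$. Such an operator is \emph{symmetric} for $u$ if $\pa{u}{qTp}=\pa{u}{pTq}$ for all polynomials $p,q$.

The \emph{classical} functionals of Jacobi, Laguerre, Bessel and Hermite are the following.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
 &\text{weight }w&\phi&n\text{-th moment}\\ \hline
\cJ_{a,b}&x^a(1-x)^b&x(1-x)&\Gamma(n+a+1)\Gamma(b+1)/\Gamma(n+a+b+2)\\
\cL_a&x^ae^{-x}&x&\Gamma(n+a+1)\\
\cB_a&x^ae^{-1/x}&x^2&(-1)^n/\Gamma(n+a+2)\\
\cH&e^{-x^2}&1&\int_{\mathbb R}x^ne^{-x^2}dx
\end{array}
\end{equation}
The parameters are complex, and in the first two rows they are not negative integers. We do not require these functionals to be regular. Each of them spans the solutions of its Pearson equation $(\phi v)'=\psi v$, where $\psi=(\phi w)'/w$, because this equation is a two-term recurrence for the moments.

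A \emph{Krall functional} is, up to an affine change of variable and a nonzero factor, one of
\[
\cJ_{a,b}+\nu+\tilde\nu,\qquad \cL_a+\nu,\qquad \cB_a,\qquad \cH\qquad(\nu\in\Delta_0,\ \tilde\nu\in\Delta_1),
\]
where $\nu=0$ unless $a$ is a nonnegative integer, and $\tilde\nu=0$ unless $b$ is one.

\begin{thm}
Let $u$ be regular. A differential operator $M$ of positive order satisfying \eqref{tri} exists if and only if, up to an affine change of variable and a nonzero factor, $u$ lies in one of the following classes, which may overlap. Here $\eta,\zeta$ are nonzero constants.
\begin{enumerate}
\item[(I)] $(\pi_3u)'=\pi_2u$ for polynomials with $\deg\pi_i\le i$ and $\pi_3\neq0$.
\item[(II)] $u=v$, or $u=(x-c)v$, or $(x-c)u=v$, where $v$ is a Krall functional and $c\in\C$.
\item[(IIIa)] $x^2u$ is $\cJ_{\alpha,b}$, $\cL_\alpha$ or $\cB_\alpha$.
\item[(IIIb)] $x^2u=\cJ_{\alpha,0}+\zeta^{-1}\delta_1$ and
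\[(\alpha^2-1)u_0+2\alpha\zeta u_1=(\alpha+1)(\alpha-1+2\zeta)u_2.\]
\item[(IIIc)] $u=\cB_a+\nu$, where $x^3\nu=0$ and the moments of $\nu$ satisfy
\[\nu_2\ne0,\qquad \nu_1^2=\nu_2\bigl(2\nu_0+(a+3)(\nu_1+2\nu_2)\bigr).\]
\item[(IVa)] $x^2u=v+\eta^{-1}\delta_0$, where $(v,\beta,\epsilon)$ is $(\cJ_{0,b},b,1)$ or $(\cL_0,1,0)$, and
\[12(u_0+\beta u_1)+(\beta+\epsilon)(7\eta+5\beta+\epsilon)u_2=0.\]
\item[(IVb)] $x^2u=\cJ_{0,0}+\eta^{-1}\delta_0+\zeta^{-1}\delta_1$ and
\[(\eta-\zeta)(7\eta-3\zeta+3)=0,\qquad 12\eta u_0=(9\eta-7\eta^2-3\zeta)u_2.\]
\end{enumerate}
The order of $M$ can be taken to be $2$ in class {\rm I}, arbitrarily large in class {\rm II}, at most $4$ in class {\rm III}, and $6$ in class {\rm IV}. If $u$ is not in class {\rm II}, then $M$ is unique up to a factor and the addition of a linear function of $x$. Its order is then $2$, $4$ or $6$, and all three values occur.
\end{thm}

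Class I consists of the semiclassical functionals of class at most one; see \cite{Ma,Be}. The last two options in class II are the Christoffel and Geronimus transforms of $v$.

The first step is to pass to symmetric operators. We use the following criterion: a linear map $T$ on $\C[x]$ is a differential operator of order $\le N$ if and only if its $(N+1)$-fold commutator with $X$ vanishes. Indeed, every $T$ is a unique, possibly infinite, sum $\sum a_i\partial^i$, and $[T,X]=\sum ia_i\partial^{i-1}$. This criterion is a standard tool in bispectral problems \cite{DG,CY}. The description of skew operators as commutators is an idea of Koornwinder \cite{Ko}.

\begin{pr}\label{sym}
Let $u$ be regular. The differential operators satisfying \eqref{tri} are exactly the sums $M_0+[\Lambda,X]$, where $M_0$ and $\Lambda$ are symmetric differential operators of heights $\le1$ and $\le0$ respectively.
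\end{pr}

\begin{proof}
If $T$ is symmetric of height $\le e$, then $\pa{u}{P_kTP_n}=0$ for $|n-k|>e$. So $M_0$ is tridiagonal, $\Lambda$ is diagonal, and the sum satisfies \eqref{tri}.

Conversely, a tridiagonal $M$ has a tridiagonal adjoint $M^*$ for the form $\pa{u}{pq}$. Since $[M,X]^*=-[M^*,X]$, the criterion shows that $M^*$ is a differential operator. Put $M_0=(M+M^*)/2$. The skew tridiagonal operator $M-M_0$ is determined by the coefficients $\xi_n$ of $P_{n+1}$ in $(M-M_0)P_n$. It therefore equals $[\Lambda,X]$, where $\Lambda P_n=(\xi_0+\dots+\xi_{n-1})P_n$. By the criterion again, $\Lambda$ is a differential operator.
\end{proof}

It is thus enough to decide when $u$ has a symmetric operator of positive order and height $\le1$.

\section{The Stieltjes series and its singular points}

Let $S=S_u=\sum_{n\ge0}u_nx^{-n-1}$. Modulo polynomials, $S_{qu}=qS$ and $S_{u'}=S'$. Symmetry of $M$ means that $M^t(qu)=(Mq)u$ for all $q$. Hence, for any functional $u$ and any $M$ with polynomial coefficients,
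\begin{equation}\label{crit}
M\text{ is symmetric for }u\iff M^tS-SM\text{ has polynomial coefficients}.
\end{equation}
Here $S$ acts by multiplication. For $M=\pi_3\partial^2+\pi_2\partial+\pi_1$ the operator in \eqref{crit} is $2E\partial+E'$, with $E=(\pi_3S)'-\pi_2S$. Thus \emph{a symmetric operator of order two and height $\le1$ exists exactly in class} I.

Call $u$ \emph{irrational} if $S\notin\C(x)$, that is, if no nonzero polynomial annihilates $u$. Regular functionals are irrational. For the rest of this section, $u$ is irrational and has a symmetric operator of positive order.

\begin{pr}\label{ode}
There are unique rational functions $\rho,\sigma$ such that $S$ solves
\begin{equation}\label{F}
F'=\rho F+\sigma .
\end{equation}
Let $w\ne0$ solve $w'=\rho w$. If $M$ has rational coefficients and $M^tw=wM$, then
\[K=M^tF-FM\]
has rational coefficients and is the same for all solutions $F$ of \eqref{F}, formal solutions included. An operator $M$ is symmetric for $u$ if and only if $M^tw=wM$ and both $M$ and $K$ have polynomial coefficients.
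\end{pr}

\begin{proof}
Let $M=A\partial^N+B\partial^{N-1}+\cdots$ be symmetric, with $N>0$. The coefficient of $\partial^N$ in $M^tS-SM$ is $((-1)^N-1)AS$, so $N=2m$. The next coefficient is $2m(AS)'-2BS$, which gives \eqref{F}. Uniqueness follows from irrationality.

For any $M$ with rational coefficients, eliminating the derivatives of $F$ gives $M^tF-FM=FK_1+K_0$. Here $K_0,K_1$ have rational coefficients independent of $F$, and $M^tw-wM=wK_1$. If $M$ is symmetric, the choice $F=S$ forces $K_1=0$. The assertions now follow from \eqref{crit}.
\end{proof}

We call $M$ \emph{admissible at} $c\in\C$ if $M^tw=wM$ and neither $M$ nor $K$ has a pole at $c$. From now on $2m$ denotes the order of $M$, and $A$ its leading coefficient. The second coefficient of $M$ is $m(A'+A\rho)$, and the coefficient of $\partial^{2m-1}$ in $K$ is $2mA\sigma$. So admissibility at $c$ implies that
\begin{equation}\label{poles}
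A\rho\text{ and }A\sigma\text{ have no pole at }c.
\end{equation}

The poles of $\rho$ and $\sigma$ will be called \emph{singular points}. Place one of them at $0$, write $\cO=\C[[x]]$, and let $\ord$ denote the order of vanishing at $0$. If $\rho$ has a pole of order $\kappa_0\ge2$, the point is \emph{irregular}. Otherwise $w$ is $x^a$ times a unit of $\cO$, where $a=\Res\rho$, and the point is
\begin{itemize}
\item \emph{ramified} if $a\notin\mathbb Z$; we put $\kappa_0=1$;
\item \emph{logarithmic} if $a\in\mathbb Z$ and $\lambda=\Res(\sigma/w)\ne0$; we put $\kappa_0=1$;
\item \emph{apparent} if $a\in\mathbb Z$ and $\Res(\sigma/w)=0$; we put $\kappa_0=0$.
\end{itemize}
At infinity we put $\kappa_\infty=\max(0,\deg\rho+1)$.

At an irregular or ramified point, $\partial-\rho$ is bijective on $\C((x))$. The \emph{defect} $d\ge0$ is the order of the pole of the unique solution $F\in\C((x))$. If $d\ge1$, then $\sigma$ has a pole of order $d+\kappa_0$.

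At a logarithmic point we write
\[f=F/w=\lambda\log x+f_0,\qquad f_0\in\C((x)),\]
and let $r\geq0$ be the order of the pole of $f_0$. Then $\sigma=wf'$ has $\ord\sigma=a-r-1$, and $K=w[M,f]$. The \emph{defect} is $d=\max(0,-a)$. When $a\ge0$, we let $k=\max(0,r-a)$ be the order of the pole of $wf_0$.

Finally, put $\theta=x\partial$ and expand
\[M=x^{-j}\chi(\theta)+x^{-j+1}\chi_1(\theta)+\cdots,\qquad \chi\ne0 .\]
We call $j$ the \emph{depth} of $M$. Clearly $\deg\chi\le2m$ and $\ord A\ge2m-j$. If $M$ preserves $x^s\cO$, then $\chi$ vanishes on the set
\[I(s)=\{s,s+1,\dots,s+j-1\}.\]

For operators that do not raise degrees, equation \eqref{F} and the bounds in (i) below at irregular points, at ramified points and at infinity are in \cite[Section 3.1]{CS}. So is the device of counting the zeros of $\chi$. The additional tool used here is a pair of invariant lattices at a logarithmic point.

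\begin{pr}\label{local}
Let $M^tw=wM$ and $m\ge1$.

{\rm(i)} If $M$ has height $\le e$, then $\deg A\le(2-\kappa_\infty)m+e$. If $M$ is admissible at the singular point $0$, then $\ord A\ge\max(1,m\kappa_0)$.

\noindent Suppose further that $0$ is ramified or logarithmic and that $M$ is admissible there.

{\rm(ii)} One has $j\le m$. If $d\ge1$, then $j\le m-1$ and so $\ord A\ge m+1$.

{\rm(iii)} If $d\ge2$ and $\ord A=m+1$, then $d=2$ and one of the following holds:
\begin{itemize}
\item $m=2$, the point is ramified or has $r=0$, and the zeros of $\chi$, with multiplicity, are $0,2,-a,-a-2$;
\item $m=3$, and the point is logarithmic with $r=1$.
\end{itemize}

{\rm(iv)} If the point is logarithmic with $a\ge0$ and $k\ge1$, and if $\ord A=m$, then $a+2k\le m$.
\end{pr}

\begin{proof}
The bound $\ord A\ge1$ follows from \eqref{poles}.

\emph{Irregular points and infinity.} We have $M^t=wMw^{-1}=\sum a_i(\partial-\rho)^i$. Let $\rho\sim\rho_0x^{-\kappa}$ at $0$, with $\kappa=\kappa_0\ge2$, and give $x^l\partial^i$ the weight $l-\kappa i$. Reordering factors only produces terms of higher weight. So if the part of lowest weight of $M$ is $x^np(t)$, with $t=x^\kappa\partial$, then that of $M^t$ is $x^np(t-\rho_0)$. Neither operator has a pole, so $p$ vanishes to order at least $-n/\kappa$ at both $0$ and $-\rho_0$. Since $\deg p\le2m$, we get $n\ge-m\kappa$. Hence $\ord A\ge n+2m\kappa\ge m\kappa$.

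At infinity there is nothing to prove if $\kappa_\infty=0$. Otherwise let $\kappa=\kappa_\infty$ and $\rho\sim\rho_0x^{\kappa-1}$. Use the weight $l+(\kappa-1)i$ and the part of highest weight $x^np(t)$, with $t=x^{1-\kappa}\partial$. Both $M$ and $M^t$ have height $\le e$, so $p$ vanishes to order at least $(n-e)/\kappa$ at $0$ and at $-\rho_0$. Thus $n\le m\kappa+e$, and $\deg A\le n-2m(\kappa-1)\le(2-\kappa)m+e$.

The rest of (i) follows from (ii). In proving (ii) we may assume $j\ge1$. Once (ii) is known, the hypothesis of (iii) gives $j=m-1$, and that of (iv) gives $j=m$.

\emph{Ramified points.} Since $M^tF=FM+K$, the operator $M^t$ preserves $\cO$ and $\cO+F\cO=x^{-d}\cO$. By duality for the pairing $\Res(pq)$, $M$ preserves $\cO$ and $x^d\cO$. By $M=w^{-1}M^tw$, it preserves $x^{-a}\cO$ and $x^{-a-d}\cO$. As $a\notin\mathbb Z$, counting the zeros of $\chi$ gives
\[2j+2\min(d,j)\le2m .\]
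This proves (ii), and it gives $m\le2$ in (iii). There \eqref{poles} adds $d+1\le m+1$. So $m=d=2$, and the four zeros are as stated.

\emph{Logarithmic points.} The operator $M$ preserves $\cO$ and $x^{-a}\cO$, and $M(fp)=fMp+w^{-1}Kp$. With $a_+=\max(a,0)$, it therefore preserves
\[V=x^{-a_+}\cO+f\cO,\]
and it preserves $x^dV$ as well. The module $V$ has the $\cO$-basis
\[
E_1=x^{-a_+},\ E_2=\log x\quad(r\le a_+),\qquad
E_1=f,\ E_2=x^{-a_+}(f/f_0-1)\quad(r>a_+).
\]
Order terms by the power of $x$. Up to constants, $E_1$ and $E_2$ begin with $x^{s_1}$ and $x^{s_2}\log x$, where
\[s_1=-\max(r,a_+),\qquad s_2=\max(r,a_+)-a_+ .\]
The lowest terms of the elements of $V$ thus span $x^{s_1}\C[x]+x^{s_2}\C[x]\log x$, and $x^{-j}\chi(\theta)$ must preserve this space. Now $\chi(\theta)(x^s\log x)=x^s(\chi(s)\log x+\chi'(s))$. So $\chi$ vanishes on $I(s_1)$ and on $I(s_2)$, and doubly on their intersection. In other words, $\chi$ is divisible by
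\[D(\theta)=\prod_{s\in I(s_1)}(\theta-s)\prod_{s\in I(s_2)}(\theta-s),\qquad \deg D=2j .\]
The same argument for $x^dV$ shows that $D(\theta-d)$ divides $\chi$. This proves (ii).

In (iv), $\chi$ is a constant multiple of $D$, with $s_1=-a-k$ and $s_2=k$. By \eqref{poles}, $k+1\le m$. Hence $k-1$ lies in $I(0)$ and is a zero of $\chi$. It is not in $I(k)$, so it is in $I(-a-k)$. This says that $a+2k\le m$.

In (iii) we have $s_1=-r$ and $s_2=r$, and \eqref{poles} gives
\begin{equation}\label{dr}
d+r\le m .
\end{equation}
If $m\le2$, then $m=d=2$, $r=0$, and $\chi$ has double zeros at $0$ and $2$, as claimed.

Let $m\ge3$, so that $j\ge2$. The least common multiple of $D(\theta)$ and $D(\theta-d)$ has degree at most $2m=2j+2$. If $n(s)$ is the multiplicity of $s$ as a zero of $D$, this reads
\[\sum_s\max\bigl(0,n(s-d)-n(s)\bigr)\le2 .\]
A residue class modulo $d$ that contains zeros of $D$ contributes at least $1$ to the sum. It contributes at least $2$ unless those zeros are simple and form a progression of step $d$. The set $I(-r)$ meets at least two classes. So exactly two classes contain zeros, and in each of them the zeros are simple and leave no gap. In particular $I(-r)$ and $I(r)$ are disjoint, and $r\ge1$.

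If $d\ge3$, then $I(-r)$ meets only two classes when $j=2$, and this contradicts \eqref{dr}. Hence $d=2$, and the absence of gaps gives $j=2r$. Moreover $\chi$ is a constant times the least common multiple, so its zeros are simple. Thus $\chi(r)=0\ne\chi'(r)$, and $ME_2$ begins with a nonzero multiple of $x^{-r}$. If $r\ge2$, however, $E_2=f/f_0-1$ lies in the invariant space $\cO+x^2V$, whose elements contain no power below $x^{2-r}$. Therefore $r=1$ and $m=3$.
\end{proof}

We now combine the local bounds. Put
\[\phi=\prod_c(x-c)^{\kappa_c},\qquad \kappa=\kappa_\infty+\deg\phi ,\]
where $c$ runs over the singular points. Call $u$ \emph{reduced} if $\kappa=2$ and there is no apparent point. For reduced $u$, an affine change of variable brings $w$ and $\phi$, up to constant factors, to one of the forms in \eqref{table}, with unrestricted exponents. We always make this change.

\begin{pr}\label{global}
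{\rm(i)} Let $M$ be symmetric of order $2m>0$ and height $\le e$, where $e\in\{0,1\}$. If $e=0$ or $m\ge2$, then $\kappa=2$. Whenever $\kappa=2$,
\begin{equation}\label{lead}
A=\phi^m\ell,\qquad \deg\ell\le e,
\end{equation}
and the polynomial $\ell$ vanishes at every apparent point.

{\rm(ii)} If $u$ is reduced and all defects vanish, then $u$ is a Krall functional. Its component in $\Delta_c$ at a logarithmic point $c$ has a Stieltjes series with a pole of order exactly $k$.
\end{pr}

\begin{proof}
(i) Proposition \ref{local}(i) gives $m\kappa\le2m+e$, and it gives the last assertion when $\kappa=2$. It remains to prove $\kappa\ge2$.

Divide $S$ by $(x-c)^{\Res_c\rho}$ for every logarithmic or apparent $c$. The new coefficient $\tilde\rho$ has no pole at these points. At each singular point the new equation has a solution $F_c+\omega_c\log(x-c)$, where $F_c$ is a Laurent series and $\omega_c$ is a power series that is zero unless $c$ is logarithmic. Now subtract the polar parts of all the $F_c$ and a suitable polynomial. We obtain an irrational series $\tilde S=O(1/x)$ such that $\tilde S'-\tilde\rho\tilde S$ is rational, with a pole of order at most $\kappa_c$ at each $c$. Thus $\phi(\tilde S'-\tilde\rho\tilde S)$ is a polynomial, and it is $O(x^{\kappa-2})$.

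If $\kappa\le1$, this polynomial is zero. Then $\tilde\rho=\tilde S'/\tilde S\sim-n/x$ at infinity for an integer $n$, and $\tilde\rho$ has at most one pole, which is simple. So $\tilde\rho=-n/(x-c)$ and $\tilde S$ is rational, a contradiction.

(ii) The sum of the polar parts of $wf_0$ at the logarithmic points is the Stieltjes series of a functional $\nu$ supported at these points. The exponents there are nonnegative integers. For $v=u-\nu$, the rational function $S_v'-\rho S_v$ has a pole of order at most $\kappa_c$ at each $c$. Hence $(\phi v)'=(\phi'+\phi\rho)v$, and $v$ is a multiple of a classical functional. It is nonzero because $u$ is irrational.
\end{proof}

\section{Heun operators of the classical polynomials}

Let $v$ be classical, with $w,\phi$ as in \eqref{table}, and put $\rho=w'/w$. The Pearson equation says that $\pa{v}{(\partial+\rho)(\phi p)}=0$ for all $p$. Also $\partial+\rho$ maps $\phi^i\C[x]$ into $\phi^{i-1}\C[x]$. So, for any polynomial $\ell$,
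\[\pa{v}{q\,(\partial+\rho)^i(\phi^i\ell p^{(i)})}=(-1)^i\pa{v}{\phi^i\ell p^{(i)}q^{(i)}} .\]
It follows that the operators
\begin{equation}\label{lag}
\sum_{i=0}^m(-1)^i(\partial+\rho)^i\phi^i\ell_i\partial^i,\qquad \deg\ell_i\le1,
\end{equation}
are symmetric for $v$. They have height $\le1$. Among them is the classical operator $L=(\partial+\rho)\phi\partial$, of height $\le0$. Braces will denote anticommutators.

\begin{pr}\label{class}
Let $v$ be classical and irrational. Its symmetric operators of height $\le1$ are exactly the operators \eqref{lag}, and also exactly the operators $\{p(L),X\}+q(L)$ with $p,q$ polynomials. If $v$ is regular, the differential operators satisfying \eqref{tri} are exactly
\begin{equation}\label{heun}
M=\{p(L),X\}+[s(L),X]+q(L),
\end{equation}
with $p,q,s$ polynomials. Those of order $\le2m$ form a space of dimension $3m+2$.
\end{pr}

\begin{proof}
Proposition \ref{global}(i), applied to $L$, shows that $\kappa=2$ and that the two meanings of $\phi$ agree up to a factor. So a symmetric operator of height $\le e$ has the leading coefficient \eqref{lead}. Subtracting either $(\partial+\rho)^m\phi^m\ell\partial^m$ or $\frac12\{L^m,\ell(X)\}$ lowers its order. Induction proves the first assertion. For $e=0$ it shows that the operator is a polynomial in $L$, a known fact \cite{Mi}. Proposition \ref{sym} now gives \eqref{heun}. Finally, the operators $L^i$ and $\{L^i,X\}$ for $i\ge0$, together with $[L^i,X]$ for $i\ge1$, have linearly independent leading terms. Their orders are $2i$, $2i$ and $2i-1$, which gives the dimension.
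\end{proof}

For the Jacobi polynomials and $m=1$, this is the span of $1,X,L,XL,LX$ found in \cite[Proposition 1]{GVZ}.

Proposition \ref{class} also supplies the analogue of Proposition \ref{local}(ii),(iii) for the Bessel weight.

\begin{pr}\label{bessel}
Let $u$ be irrational and reduced, with $w=x^ae^{-1/x}$ and defect $d\ge1$. Up to a factor, $u=\cB_a+\nu$, where $x^d\nu=0\ne x^{d-1}\nu$. A symmetric operator $M$ of order $2m>0$ and height $\le1$ is symmetric for $\cB_a$ and for $\nu$ separately, and $\ord A=2m+1$. If $d\ge2$, then $m=2$ and $d\le3$.
\end{pr}

\begin{proof}
Define $\nu$ by letting $S_\nu$ be the polar part of $F\in\C((x))$. As in Proposition \ref{global}(ii), $u-\nu$ is a multiple of $\cB_a$, and it is irrational. The operator $M^tS_\nu-S_\nu M$ has no pole at $0$, because $K$ and $F-S_\nu$ have none. By \eqref{crit}, $M$ is symmetric for $\nu$, and hence for $\cB_a$.

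In particular $M$ preserves the radical $x^d\C[x]$ of the form $\pa{\nu}{pq}$. So $\deg\chi\ge j+\min(d,j)$. On the other hand, $M=\{p(L),X\}+q(L)$ with $L=\partial+\theta(\theta+a+1)$ and $\deg p,\deg q\le m$. If $\deg q=m$, the lowest term of $M$ is a multiple of $\partial^m$. Then $j=\deg\chi=m$, which is impossible. Thus $\deg q<\deg p=m$, which gives $\ord A=2m+1$, $j=m-1$ and $\deg\chi=m$. Hence $\min(d,m-1)\le1$. Together with $d+2\le2m+1$, from \eqref{poles}, this proves the last assertion.
\end{proof}

\section{Krall functionals and their transforms}

For regular functionals the next proposition is essentially known. The existence of the operator comes from the Darboux constructions of \cite{GHH,GY}, and the converse is the theorem of Castillo and Shapiro \cite{CS}, expressed in terms of functionals. We give a proof because $v$ need not be regular in class II. The factorization used in it follows the idea of those Darboux constructions.

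\begin{pr}\label{krall}
Every Krall functional $v$ has a symmetric operator $\Lambda$ of positive order and height $\le0$. Conversely, an irrational functional with such an operator is a Krall functional.
\end{pr}

\begin{proof}
For the converse, \eqref{lead} shows that the functional is reduced and that $A$ is a constant multiple of $\phi^m$. By Propositions \ref{local}(ii) and \ref{bessel} all defects vanish, and Proposition \ref{global}(ii) applies.

If $v$ is classical, take $\Lambda=L$. Otherwise let $v=\cJ_{a,b}+\nu+\tilde\nu$. The Laguerre case is identical, with everything concerning the point $1$ omitted. Choose $\pi=x^{h_0}(1-x)^{h_1}$ of even degree $2h>0$ that annihilates $\nu$ and $\tilde\nu$, with $h_0=0$ if $\nu=0$ and $h_1=0$ if $\tilde\nu=0$. Take $h$ so large that
\[\hat v=\pi v=\cJ_{\hat a,\hat b},\qquad \hat a=a+h_0,\quad \hat b=b+h_1,\]
is regular. Let $L$ be the classical operator of $\hat v$. It acts by $Lx^n=n(n+\hat a)x^{n-1}+\mu_nx^n$ for certain constants $\mu_n$.

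Suppose $h_0>0$, so that $\hat a$ is a positive integer, and put
\[Y_0=\C[x]\cJ_{0,\hat b}+\Delta_0 .\]
The formula for $Lx^n$ shows that $\Delta_0=\C[L^t]\delta_0$. It also shows that $\tilde L=x^{\hat a}Lx^{-\hat a}$ preserves $\C[x]$ without raising degrees. If $q$ is divisible by a high power of $x$, integration by parts and continuation in $\hat b$ give $\pa{\cJ_{0,\hat b}}{pLq}=\pa{\cJ_{0,\hat b}}{q\tilde Lp}$. That is,
\[L^t(p\cJ_{0,\hat b})\equiv(\tilde Lp)\cJ_{0,\hat b}\pmod{\Delta_0}.\]
So $Y_0$ is stable under $X$ and $L^t$, and $Y_0/\Delta_0$ is a torsion $\C[L^t]$-module. Hence $Y_0$ has rank one over $\C[L^t]$. If $h_1>0$, define $Y_1$ in the same way at the point $1$.

The polynomials $\pi/x^i$ $(1\le i\le h_0)$ and $\pi/(1-x)^i$ $(1\le i\le h_1)$ form a basis $e_1,\dots,e_{2h}$ of the polynomials of degree $<2h$. Each $e_iv$ lies in $Y_0$ or $Y_1$. Let $\mathcal T$ be the right $\C[L]$-module generated by
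\[X^i\quad(0\le i\le h),\qquad X^i[L,X]\quad(0\le i<h).\]
Comparison of leading terms shows that it is free of rank $2h+1$. The map $T\mapsto(T^t(e_iv))_{i}$ is a module homomorphism from $\mathcal T$ to a module of rank $2h$. Its kernel therefore contains some $T\neq0$.

In the orthogonal basis of $\hat v$, the operator $T$ shifts indices by at most $h$. So it has a $\hat v$-adjoint $T^*\ne0$ that raises degrees by at most $h$. Put $T^\sharp q=T^*q_1$, where $q_1$ is the quotient in the division of $q$ by $\pi$. By the choice of $T$,
\[\pa{v}{qTp}=\pa{\hat v}{q_1Tp}=\pa{\hat v}{pT^\sharp q}.\]
This identity persists when $T$ and $T^\sharp$ are replaced by $[T,X]$ and $-[T^\sharp,X]$. Since $\hat v$ is regular, the commutator criterion shows that $T^\sharp$ is a differential operator. It is nonzero and lowers degrees by at least $h$, so its order is positive. Then $\Lambda=TT^\sharp$ has positive order and height $\le0$. It is symmetric because $\pa{v}{q\Lambda p}=\pa{\hat v}{(T^\sharp p)(T^\sharp q)}$.
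\end{proof}

It follows that every $u$ in class II has tridiagonal operators of arbitrarily large order. In the three cases of that class, the operators
\[\Lambda^n,\qquad \Lambda^n(X-c),\qquad (X-c)\Lambda^n\]
are respectively symmetric for $u$, and they have height $\le1$. The next proposition limits what can happen outside class II.

\begin{pr}\label{rest}
Let $u$ be regular and not in class {\rm II}. Then every differential operator satisfying \eqref{tri} is symmetric. If one of them has order $2m\ge4$, then $u$ is reduced and exactly one singular point, which we place at $0$, has positive defect $d$. Moreover $d\ge2$, $x^du$ is a Krall functional, and $A$ is a constant multiple of $x\phi^m$.
\end{pr}

\begin{proof}
The first assertion follows from Propositions \ref{sym} and \ref{krall}. Let $m\ge2$, so that $\kappa=2$ and \eqref{lead} holds.

Suppose that $0$ is an apparent point. Then $\ord A=1$, so $j\ge2m-1\ge3$, and $\rho,\sigma$ have at most simple poles. We have $a\ne0$, since otherwise $\sigma/w$ would have a simple pole. As $M$ preserves $\cO$ and $x^{-a}\cO$, we get $j+\min(|a|,j)\le2m$. Hence $a=\pm1$.

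If $a=-1$, then $M$ preserves $x\cO$, so $(Mp)(0)=\mu p(0)$ for a constant $\mu$. Hence $M=\mu+X\Lambda$, where $\Lambda$ has polynomial coefficients and height $\le0$. This $\Lambda$ is symmetric for $xu$, which is therefore a Krall functional.

If $a=1$, then $M^t$ preserves $x\cO$, and in the same way $M=\mu+\Lambda X$. A solution $F\in\C((x))$ of \eqref{F} has no pole, since a pole of order $n$ would give $\sigma$ a pole of order $n+1$. Put $s=F(0)$ and $\tilde F=(F-s)/x\in\cO$. Define $v$ by $S_v=(S-s)/x$, so that $xv=u$. Substitution in the definition of $K$ gives
\[\Lambda^tS_v-S_v\Lambda=x^{-1}\bigl(K-s(M^t-M)\bigr)x^{-1}=\Lambda^t\tilde F-\tilde F\Lambda .\]
The middle expression has no pole outside $0$, and the last has none at $0$. By \eqref{crit}, $\Lambda$ is symmetric for $v$, so $v$ is a Krall functional.

Both cases put $u$ in class II. Therefore $u$ is reduced. By Propositions \ref{local}(ii) and \ref{bessel}, a point of positive defect is a zero of $\ell$, so there is at most one. By Proposition \ref{global}(ii) there is one. Replacing $u$ by $xu$ replaces $w,F$ by $xw$ and $xF-u_0$. This lowers a positive defect at $0$ by one, and it keeps the types of the singular points and the other defects. So $x^du$ is a Krall functional, by the proof of Proposition \ref{global}(ii). Finally, $d=1$ would put $u$ in class II.
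\end{proof}

\section{Exceptional operators of orders four and six}

In the situation of Proposition \ref{rest}, few cases remain. Apply Proposition \ref{bessel} to the Bessel weight. For the other weights, apply Proposition \ref{local}(iii) at $0$, Proposition \ref{local}(iv) at $1$, and Proposition \ref{global}(ii) to $x^2u$. Up to a factor, we find the following possibilities.
\begin{itemize}
\item $m=2$, and $u=\cB_a+\nu$ with $x^3\nu=0$.
\item $m=2$, and $x^2u$ is $\cL_\alpha$, $\cJ_{\alpha,b}$ or $\cJ_{\alpha,0}+\zeta^{-1}\delta_1$.
\item $m=3$, and $x^2u-\eta^{-1}\delta_0$ is $\cL_0$, $\cJ_{0,b}$, $\cJ_{0,0}+\zeta^{-1}\delta_1$ or $\cJ_{0,1}+\zeta^{-1}\delta_1$.
\end{itemize}
We now decide in each case when the operator exists. After rescaling $M$ and subtracting the linear function $M1$, the relation $M^tw=wM$ allows us to write
\begin{equation}\label{form}
W=wM=\sum_{i=1}^m(-1)^i\partial^ig_i\partial^i,\qquad g_i=wc_i,\qquad c_m=x\phi^m .
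\end{equation}
The $c_i$ are rational, with poles only at zeros of $\phi$. Note that $Mx=-g_1'/w$.

\subsection{The Bessel weight}
By Propositions \ref{class} and \ref{bessel}, we must take $c_1=x^2(q_0+q_1x)$, and the only remaining condition is symmetry for $\nu$. One computes
\begin{align*}
Mx^s={}&s(s-1-q_0)x^{s-1}+s\bigl[2(s-1)(s+a+2)-q_0(s+a+1)-q_1\bigr]x^s\\
&+s(s+a+2)\bigl[(s-1)(s+a+3)-q_1\bigr]x^{s+1}.
\end{align*}
If $x^2\nu=0$, take $q_0=1$ and write $M=M_0+q_1M_1$. Both $M_0$ and $M_1$ annihilate $1$ and preserve $x^2\C[x]$. Some nonzero combination $M$ of them satisfies $\pa{\nu}{Mx}=0$, and it is then symmetric. This is the Bessel part of (IIIa).

If $\nu_2\ne0$, then $M$ must preserve $x^3\C[x]$, so $q_0=2$. Modulo $x^3$,
\[Mx=-2-(2a+4+q_1)x-(a+3)q_1x^2,\qquad Mx^2\equiv-2x+(4-2q_1)x^2 .\]
Symmetry on the pair $x,x^2$ is automatic. What remains is $\pa{\nu}{Mx^2}=\pa{\nu}{Mx}=0$. The first equation gives $q_1=2-\nu_1/\nu_2$, and the second then becomes (IIIc).

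\subsection{Conditions at the endpoints}
For the Jacobi and Laguerre weights, write $\phi=x(1-\epsilon x)$ with $\epsilon=1$ or $0$. Let $y=x$ or $y=1-x$ be the local variable at an endpoint; $\cO$ now refers to this variable. We use three facts about \eqref{form}.
\begin{enumerate}
\item[(a)] $M$ has depth $\le j$ at $y=0$ if and only if $c_i=O(y^{2i-j})$ for all $i$.
\item[(b)] $M$ has height $\le1$ if and only if $\deg c_i\le i\deg\phi+1$ for all $i$.
\item[(c)] At an endpoint with defect zero and no added mass, $M$ is admissible if and only if $c_i=O(y^i)$ for all $i$.
\end{enumerate}
Fact (a) holds because the lowest terms of the summands have distinct degrees in $\theta$.

In (b) and (c), a single summand obeying the bound has the stated property. This is immediate except for $K$ in (c). There $F\in\lambda w\log y+\cO$, with $\lambda=0$ at a ramified point. At a logarithmic point $g_i\in y^i\cO$, so $\partial^ig_i\partial^i$ preserves $\cO+\cO\log y$, and its commutator with $\log y$ has no pole. Conversely, Proposition \ref{local}(i) gives the bound for the top summand. We remove that summand and continue by induction.

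Next let $w$ have an integer exponent $\gamma$ at $y=0$, and write $g_i=\sum_ng_{i,n}y^n$. Put $G(s,t)=\Res(y^tWy^s)$. Then $G(s,t)=G_{s+t}(st)$, where
\[G_n(z)=z\Bigl[g_{1,1-n}+(z-n+1)\bigl(g_{2,3-n}+(z-2n+4)g_{3,5-n}\bigr)\Bigr].\]
The operator $M$ has no pole at $y=0$ if and only if
\begin{equation}\label{hol}
G(s,t)=0\qquad(s\ge0,\ t\ge-\gamma).
\end{equation}
The operator $K=[W,f]$ has no pole if and only if the antisymmetric expression $\Res(y^tKy^s)$ vanishes for $0\le s<t$. A term $y^l$ of $f$ contributes $G(s+l,t)-G(s,t+l)$ to this expression. The term $\log y$ contributes $(t-s)G'_{s+t}(st)$, as one sees by differentiating $Wy^s$ in $s$.

Suppose that the weight $x^2w$ of $x^2u$ equals $1$ at the endpoint, so that $\gamma=-2$ at $x=0$ and $\gamma=0$ at $x=1$. Suppose also that $x^2u$ has the point mass $N$ there. Then
\[\pm f\in\log y+N/y+\cO .\]
Indeed, for $v,\beta,\epsilon$ as in (IVa), integration by parts gives $((1-\epsilon x)v)'+(\beta+\epsilon)v=\delta_0$. So the function $\sigma$ of $v$ lies in $1/x+\cO$. The mass adds $N/x$ to $F$, and passing from $x^2u$ to $u$ changes $f$ by an element of $\cO$. The endpoint $1$ follows by reflection.

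Given \eqref{hol}, the part of $f$ in $\cO$ contributes nothing when $t\ge-\gamma$. The conditions with $0\le s<t$ and $t\ge-\gamma$ are therefore
\begin{equation}\label{pair}
(t-s)G'_{s+t}(st)+N\bigl(G(s-1,t)-G(s,t-1)\bigr)=0 .
\end{equation}

\emph{At $x=0$}, take $m=3$, $N=1/\eta$ and depth $2$. Then $G_n=0$ for $n>3$, and $g_{3,2}=1$. Condition \eqref{hol} says that $g_{1,-2}=0$. The pairs $(0,4)$, $(1,2)$, $(0,3)$, $(0,2)$ in \eqref{pair} give in turn
\begin{equation}\label{at0}
\begin{gathered}
g_{2,0}=6,\qquad g_{1,-1}=12\eta,\qquad g_{2,1}=3g_{3,3}+5\eta,\\
g_{1,0}=2g_{2,2}+\eta(7\eta-3g_{3,3}).
\end{gathered}
\end{equation}
The other pairs with $t\ge2$ give nothing. Only the pair $(0,1)$ is left. If $K$ has no pole elsewhere, $\Res(xK1)$ is the coefficient of $1/x$ in $xM^t(S)$. So the last condition is $\pa{u}{Mx}=0$.

\emph{At $x=1$}, take $b=0$, $N=1/\zeta$ and depth $\le3$, and denote the coefficients by $\hat g_{i,n}$. Then $G_n=0$ for $n>2$, and \eqref{hol} says that $\hat g_{1,-1}=0$. The pairs $(0,3)$, $(0,2)$, $(0,1)$ give
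\begin{equation}\label{at1}
\hat g_{2,1}=3\hat g_{3,3},\qquad \hat g_{1,0}=2\hat g_{2,2}-\zeta\hat g_{2,1},\qquad \hat g_{1,1}=\zeta\hat g_{1,0}.
\end{equation}
The other pairs give nothing. This includes the case $m=2$, where $g_3=0$.

\subsection{Order four}
Here $a=\alpha-2$ and the depth at $0$ is $1$. So $c_1=xQ$, where $Q$ has no pole at $0$, and
\[\chi(s)=s(s+\alpha-2)\bigl[(s-1)(s+\alpha-1)-Q(0)\bigr].\]
Proposition \ref{local}(iii) forces $Q(0)=\alpha+1$. If $x^2u=\cJ_{\alpha,0}+\zeta^{-1}\delta_1$, then (b) and the conditions at $1$ say that $Q$ is a polynomial of degree $\le2$ with $g_1(1)=2$ and $g_1'(1)=-2\zeta$. Hence
\begin{equation}\label{c1b}
c_1=x\bigl(\alpha+1+2\zeta x-(\alpha-1+2\zeta)x^2\bigr).
\end{equation}
The necessary condition $\pa{u}{Mx}=0$ is then the relation in (IIIb). If $x^2u$ is $\cJ_{\alpha,b}$ or $\cL_\alpha$, we take
\begin{equation}\label{c1a}
c_1=(\alpha+1+qx)\phi,\qquad q\in\C.
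\end{equation}

For sufficiency, note that the operators given by \eqref{c1b} and \eqref{c1a} have polynomial coefficients and height $\le1$. They preserve $x^2\C[x]$, because $\chi(2)=0$. So for $t\ge2$ the number $\pa{u}{x^tMx^s-x^sMx^t}$ depends only on $x^2u$, and it is analytic in $\alpha$ away from the negative integers.

For nonintegral $\alpha>2$ we may compute this number with $u$ equal to $\cJ_{\alpha-2,b}$, $\cL_{\alpha-2}$ or $\cJ_{\alpha-2,0}+\zeta^{-1}\delta_1$. It is zero, by \eqref{lag} in the first two cases and by (c) and \eqref{at1} in the third. It therefore vanishes for all $\alpha$, and $M$ is symmetric as soon as $\pa{u}{Mx}=0$. This settles (IIIb). For (IIIa), write $M=M_0+qM_1$ and choose a nonzero combination of $M_0$ and $M_1$ that satisfies this one linear condition.

\subsection{Order six}
Suppose first that there is no mass at $1$. By (a), (b), (c) and $g_{1,-2}=0$, we have $c_i=\phi^i\ell_i$ with $\deg\ell_i\le1$ and $\ell_3=x$. Since $g_{3,3}=-\beta-3\epsilon$, equations \eqref{at0} have the unique solution
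\[\ell_2=6+(5\eta+3\beta+3\epsilon)x,\qquad \ell_1=\eta\bigl(12+(7\eta+5\beta+\epsilon)x\bigr).\]
Then
\[Mx=\eta\bigl(12+12\beta x+(\beta+\epsilon)(7\eta+5\beta+\epsilon)x^2\bigr).\]
So $M$ is symmetric exactly under the condition in (IVa).

Suppose next that there is a mass at $1$ and $b=0$. Then $g_3=x^2(1-x)^3$. By (a), (b) and \eqref{hol}, $g_2$ is a polynomial of degree $\le3$ and $g_1$ is a combination of $x^{-1},1,x$. Equations \eqref{at0} and the first two equations \eqref{at1} give
\begin{align*}
g_2&=3(1-x)(2-x)+5\eta x(1-x)^2,\\
g_1&=12\eta x^{-1}+(7\eta^2-11\eta+6)+(9\eta-7\eta^2-3\zeta)x .
\end{align*}
The third equation \eqref{at1} reads $7\eta^2+3\eta+3\zeta=\zeta(6+10\eta-3\zeta)$, which factors as
\[(\eta-\zeta)(7\eta-3\zeta+3)=0 .\]
Also $Mx=12\eta-(9\eta-7\eta^2-3\zeta)x^2$. So $M$ is symmetric exactly under the conditions in (IVb).

Suppose finally that there is a mass at $1$ and $b=1$. Then $g_3=x^2(1-x)^4$, and $g_2$ is a polynomial of degree $\le4$ divisible by $(1-x)^2$. At $x=1$ we have $\gamma=1$ and $G_n=0$ for $n>1$, and $f_0$ has a double pole. Condition \eqref{hol} gives $G_1(-2)=G_0(-1)=0$. The vanishing of $\Res(y^tK1)$ for $t=3,2$ then gives $G(-2,t)=0$, that is, $G_1(-6)=G_0(-4)=0$. These four equations yield $\hat g_{2,2}=6$ and $\hat g_{2,3}=0$. Since $g_2(0)=6$, it follows that $g_2=6(1-x)^2$. The third equation \eqref{at0} becomes $-12=-12+5\eta$, which is impossible.

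\subsection{End of the proof of the Theorem}
We have shown that the list is exhaustive and that each class has an operator of the stated order. It remains to prove uniqueness outside class II and to show that the three orders occur.

Let $u$ be outside class II. Suppose that some tridiagonal operator has order $\ge4$. Then $u$ is reduced and $d\ge2$. By \eqref{lead} and Propositions \ref{local} and \ref{bessel}, every tridiagonal operator of positive order has $A$ proportional to $x\phi^m$. Moreover $m=3$ if $0$ is logarithmic with $r=1$, and $m=2$ otherwise. So a suitable combination of any two such operators has order zero, and it is a linear function of $x$.

Suppose instead that all tridiagonal operators of positive order have order two. Their leading coefficients are divisible by the least common denominator $\Phi$ of $\rho$ and $\sigma$. If two of these coefficients were not proportional, we would have $\deg\Phi\le2$ and $\deg(\Phi\rho)\le1$. Then $(\partial+\rho)\Phi\partial$ would be symmetric of height $\le0$, and $u$ would be a Krall functional. This proves uniqueness.

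The positive weight $\sqrt{x(1-x)(2-x)}$ on $[0,1]$ is in class I. It has $\kappa=3$, so it is not in class II. Now consider the two families
\[u=\cL_{1/2}+t\delta_0'\quad(t\ne0),\qquad\text{and}\qquad x^2u=\cL_0+\delta_0,\quad u_1=t,\quad u_0=-t-2 .\]
They satisfy (IIIa) and (IVa) respectively. Their Hankel determinants are nonzero polynomials in $t$. In the first family this is seen at $t=0$. In the second, for $n\geq1$ the coefficient of $t^2$ in $\det(u_{i+l})_{0\le i,l\le n}$ is $-\det(u_{i+l})_{2\le i,l\le n}$, which is nonzero because $x^4u=\cL_2$. So both families are regular for all but countably many $t$. They have defect $2$ at $0$. This point is ramified in the first family, and logarithmic with $r=1$ in the second. By Proposition \ref{local}(iii), their symmetric tridiagonal operators of positive order have order $4$ and $6$ respectively. In particular they are not in class II. \qed

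\section{Conclusion}

The characterization of the Heun operator by tridiagonality has been extended to all orders and all orthogonal polynomials. In order two, the Jacobi polynomials give way to the semiclassical polynomials of class at most one. Beyond order six, a tridiagonal differential operator exists only for Krall functionals and for their Christoffel and Geronimus transforms. In between lie the families III and IV, whose operators were given explicitly.

The full space of tridiagonal operators has been found for the classical polynomials and for all polynomials outside class II. For the other members of class II we have constructed infinitely many operators, but have not described all of them. It would also be of interest to study the same problem for difference and $q$-difference operators.

\end{document}
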